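\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}

\title{\bf Inference on a difference in means of a single feature after any clustering algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clusters are routinely interpreted by comparing feature means on the data that produced them. The standard corrections for this reuse either condition on the output of a specified algorithm or cluster a noisier copy of the data. We show that neither is necessary. For Gaussian data with fixed means, we construct finite-sample confidence intervals for the differences in feature means between the clusters actually obtained. They are valid after every clustering procedure that ignores the order of the observations, and the procedure need not be disclosed. With $n$ observations, $q$ features, and means of bounded spread and intrinsic dimension, the intervals for two large clusters have length $\sqrt{q/n}$ up to logarithmic factors. We prove that this rate is optimal. For fixed $q$ we give a closed form that is valid for all means, and we allow an unknown covariance matrix when the number of true groups is known. Finally, we show that conditioning cannot match these results. After $2$-means clustering of univariate data, no test that is valid conditional on the ordered pair of clusters has power tending to one, at any fixed separation between the true groups.
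\end{abstract}

\section{Introduction}

A cluster analysis seldom ends with the clusters. In single-cell RNA sequencing, the next step is to find the genes whose mean expression differs between two groups of cells, since those genes are used to name the groups. The same data then choose the comparison and carry it out, and classical tests are invalid. This difficulty appears among the grand challenges of single-cell data science \citep{lahnemann}.

The groups are often the product of a long workflow, with an embedding, a neighbour graph, several trial resolutions and some merging by eye. So the question that an analyst faces is this: ``\emph{Can we estimate the difference in feature means between the clusters we actually found, validly and accurately, however we found them?}''

Two approaches dominate the literature; see \citet{npw} for a review. The first conditions on the clustering \citep{fithian,gbw,cw}. \citet{cg} developed it for a single feature after hierarchical or $k$-means clustering, and it has since been extended to spectral and deep clustering \citep{nakamura,mizui}. It requires an algorithm that can be analysed or rerun, and its power can be low. The second approach adds noise to split the data into two independent copies \citep{ry,leiner,thinning}. It accepts any algorithm, but the inference concerns the clusters of a degraded data set. One could also protect all contrasts at once, in the spirit of \citet{berk}, but the resulting Scheff\'e intervals do not shrink as the sample grows.

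In this paper, we answer the question affirmatively. We assume only that the clustering procedure ignores the order of the rows, which can be enforced by shuffling them. Our main result, Theorem~\ref{thm:oracle}, says that no such procedure can create much selection bias in the estimates given by Tweedie's formula, even though the means are fixed and no prior is assumed. This yields finite-sample confidence intervals (Theorem~\ref{thm:valid}) whose length is optimal up to logarithmic factors (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The construction extends to an unknown covariance matrix (Theorem~\ref{thm:unknown}) and has a closed form in fixed dimension (Theorem~\ref{thm:closed}). We also show that the low power of conditional tests is not merely a consequence of conditioning on too much. In the simplest clustering problem, every test that is valid given the ordered clusters is inconsistent (Theorem~\ref{thm:impossible}).

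Our work builds on several ideas from empirical Bayes theory. Posterior statements are unaffected by selection when the prior is correct \citep{dawid}, and \citet{efron} proposed Tweedie's formula as a remedy for selection bias on this basis. \citet{weinstein} showed that the best permutation-equivariant rule in a selective problem is Bayes for a random permutation of the parameters. He also compared it asymptotically with an i.i.d.\ prior in a specific example; see \citet{gr} for a comparison without selection. \citet{hnw} bounded the divergence between permutation mixtures and i.i.d.\ mixtures, and our Lemma~\ref{lem:perm} is a variant of their bound. The new step is to carry this comparison, which concerns only the observations, over to an arbitrary data-dependent contrast of the unobserved means. To remove the unknown mixing distribution, we take a union over a confidence set, as in \citet{bb} and \citet{iw}. For an unknown covariance matrix, \citet{yb} and \citet{cg26} give exact conditional tests of the stronger null hypothesis that all observations in the two clusters share one mean. We keep the original null hypothesis, but need a bound on the number of groups.

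Section~\ref{sec:motivation} sets up the problem and establishes the limits of conditioning. Section~\ref{sec:method} constructs the intervals, Section~\ref{sec:length} studies their length and computation, and Section~\ref{sec:discussion} discusses what remains open. All proofs are in the Appendix.

We write $A_i$ for the $i$th row of a matrix $A$, viewed as a column vector, and $e_j$ for the $j$th coordinate vector. The $N_q(0,S)$ density is $\varphi_S$, and $\Phi$ is the standard normal distribution function. We write $[t]_B=\max\{-B,\min(t,B)\}$, and $|I|$ for the length of an interval. The letters $c$ and $C$ denote positive constants that may change from line to line, and subscripts show what they depend on.

\section{Motivation}\label{sec:motivation}

\subsection{Model and data}

We observe $X\in\R^{n\times q}$, $n\ge4$, with independent rows
\begin{equation}\label{eq:model}
X_i\sim N_q(\mu_i,\Sigma),\qquad i=1,\dots,n.
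\end{equation}
The means are fixed and unknown, $\Sigma$ is positive definite, and $\sigma_j=\Sigma_{jj}^{1/2}$. A clustering procedure returns two disjoint, nonempty groups $\hat G$ and $\hat G'$. As in \citet{cg}, the target for feature $j$ is
\[
\theta_j=\sum_{i=1}^n\hat\nu_i\mu_{ij},\qquad
\hat\nu_i=\frac{\one\{i\in\hat G\}}{|\hat G|}-\frac{\one\{i\in\hat G'\}}{|\hat G'|},
\]
and the null hypothesis is $\theta_j=0$. When both clusters have size proportional to $n$, we have $\|\hat\nu\|_2\asymp n^{-1/2}$ and $\|\hat\nu\|_\infty\asymp n^{-1}$.

\subsection{Which clustering algorithms are allowed?}

A \emph{selection rule} computes a nonzero vector $\hat\nu\in\R^n$ from $X$ and an independent random seed. It is \emph{equivariant} if permuting the rows of the input permutes the entries of the output in the same way, in distribution over the seed. This covers $k$-means with random starts, hierarchical, spectral and graph-based clustering, and any preprocessing or tuning that treats the rows symmetrically. It also covers an analyst who inspects plots and then picks two groups. Every rule becomes equivariant if the rows are shuffled before it sees them. What is excluded is side information about individual rows, such as a batch label that is not among the features.

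\subsection{Can a selective test be consistent?}

A test controls the selective Type I error rate \citep{fithian} for the ordered pair $(\hat G,\hat G')$ if
\begin{equation}\label{eq:selective}
\PP_\mu\big(\text{reject}\mid(\hat G,\hat G')=(G,G')\big)\le\alpha
\end{equation}
for every $(G,G')$ and every $\mu$ under which the null hypothesis for $(G,G')$ holds.

Take $q=1$, and let $\hat G$ and $\hat G'$ be the upper and lower clusters found by $2$-means. By this we mean either the exact minimizer, or Lloyd's algorithm run to convergence from two randomly chosen observations. The tests of \citet{gbw} and \citet{cw} condition on the direction of the observed difference, so they satisfy \eqref{eq:selective}.

\begin{theorem}\label{thm:impossible}
Let $q=1$, $\Sigma=1$ and $\Delta>0$. Let $n$ be even, with half of the means equal to $\Delta$ and half equal to $-\Delta$. Then $\theta_1\to2\Delta\{2\Phi(\Delta)-1\}>0$ in probability. However, there is a constant $c_\Delta>0$ such that every sequence of tests satisfying \eqref{eq:selective} has
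\[
\limsup_{n\to\infty}\PP_\mu(\text{reject})\le1-c_\Delta(1-\alpha)^2 .
\]
The same bound holds for the tests of \citet{cg}, which do not condition on the order.
\end{theorem}

The reason is as follows. Given the clusters, an observation whose mean lies far on the wrong side of the cluster boundary looks like an ordinary observation near the boundary. One such mean, at a distance of order $n$, can cancel the whole difference in means. The observed clustering is extremely unlikely under this null, but \eqref{eq:selective} protects it all the same.

\citet{kl} showed that truncated Gaussian intervals often have infinite expected length. Theorem~\ref{thm:impossible} applies to every test satisfying \eqref{eq:selective}, so it cannot be overcome by a better statistic or by dropping the extra conditioning used for computation.

\section{Inference for the mean of a single feature after any clustering}\label{sec:method}

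\subsection{The ``oracle'' interval}

Fix $\alpha\in(0,1)$, and put $\delta=\alpha/5$ and $B=\sqrt{2\log(2nq/\delta)}$. For a candidate mean matrix $m$ and covariance matrix $S$, define
\[
f_{m,S}(x)=\frac1n\sum_{i=1}^n\varphi_S(x-m_i),\qquad
t_j(x;m,S)=x_j+\sqrt{S_{jj}}\left[\frac{e_j^TS\,\nabla\log f_{m,S}(x)}{\sqrt{S_{jj}}}\right]_B .
\]
Apart from the clipping, $t_j$ is Tweedie's formula: the posterior mean of feature $j$ when the prior is uniform on the rows of $m$. We measure the number of distinguishable groups by the Shtarkov integral \citep{shtarkov}
\[
\kappa(m,S)=\int\max_i\varphi_S(x-m_i)\,dx .
\]
It is subadditive over sets of rows, and so is at most the number of distinct rows. If the vectors $S^{-1/2}m_i$ lie in an $r$-dimensional cube of side $s$, then integrating one coordinate at a time gives $\kappa\le(1+s)^r$. Neither bound involves $q$. Finally, let
\[
\rho(\kappa)=1+2B\sqrt{\kappa\log(n+1)+\log(4q/\delta)} .
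\]

\begin{theorem}\label{thm:oracle}
Under \eqref{eq:model}, for every $\mu$ and $\Sigma$ and every equivariant selection rule, with probability at least $1-2\delta$,
\[
\Big|\theta_j-\sum_{i=1}^n\hat\nu_i\,t_j(X_i;\mu,\Sigma)\Big|\le\sigma_j\|\hat\nu\|_2\,\rho\{\kappa(\mu,\Sigma)\}
\qquad\text{for all }j=1,\dots,q .
\]
\end{theorem}

The naive estimate $\sum_i\hat\nu_iX_{ij}$ can be off by $\sqrt n$ times its nominal standard error $\sigma_j\|\hat\nu\|_2$. For fixed $\alpha$ and $q\le n$, Theorem~\ref{thm:oracle} replaces $\sqrt n$ by a factor of order $\sqrt\kappa\log n$, for all equivariant rules.

To see why, note that by equivariance we may assign the means to the rows at random, \emph{without} replacement. If they were assigned \emph{with} replacement, the errors of Tweedie's formula would be independent and centred given $X$, and selection would be harmless. The two schemes can be far apart as laws of $(\mu,X)$, since one of them never repeats a row of $\mu$. We therefore replace each unobserved error by a coin flip that has this error as its mean. The coins and the observations together form a noisy sample, and for noisy samples the two schemes are comparable.

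\subsection{A feasible interval}

The oracle interval depends on $\mu$ only through the empirical distribution of its rows, and this distribution can be estimated. Let $\M$ be any set of pairs $(m,S)$ that contains $(\mu,\Sigma)$. Let $P_{m,S}$ be the orthogonal projection onto the span of the vectors $S^{-1/2}(m_i-m_1)$. Define $\hat\M$ as the set of $(m,S)\in\M$ that satisfy
\begin{gather}
\sup_H\Big|\frac1n\sum_{i=1}^n\one\{X_i\in H\}-\int_Hf_{m,S}\Big|\le\epsilon
:=\sqrt{\frac{8\log\{2(n+1)^{q+1}\}}{n}}+\sqrt{\frac{\log(1/\delta)}{2n}},\label{eq:fit}\\
\max_i\big\|P_{m,S}S^{-1/2}(X_i-m_i)\big\|_2\le\sqrt{\operatorname{rank}P_{m,S}}+B,\label{eq:support}
\end{gather}
where $H$ ranges over half-spaces. Let $\hat I_j$ be the convex hull of the intervals
\[
\sum_{i=1}^n\hat\nu_i\,t_j(X_i;m,S)\ \pm\ \sqrt{S_{jj}}\,\|\hat\nu\|_2\,\rho\{\kappa(m,S)\},\qquad(m,S)\in\hat\M .
\]
This construction uses the selected clusters, but not the rule that produced them.

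\begin{theorem}\label{thm:valid}
For every $(\mu,\Sigma)\in\M$ and every equivariant selection rule,
\[
\PP\big(\theta_j\in\hat I_j\text{ for all }j=1,\dots,q\big)\ge1-\alpha .
\]
\end{theorem}

Declaring feature $j$ significant when $0\notin\hat I_j$ therefore controls the family-wise error rate over all features. To compare $J$ pairs of clusters, replace $\alpha$ by $\alpha/J$.

The guarantee is unconditional, whereas \citet{npw} argue for conditional guarantees. However, the intervals depend on $\alpha$ only through $\log(1/\alpha)$, so we can afford $\alpha=n^{-2}$. By Markov's inequality, coverage \emph{conditional on the selected clusters} is then at least $1-1/n$, except on a set of clusterings of total probability at most $1/n$. Theorem~\ref{thm:impossible} shows that such an exceptional set is necessary for consistency.

\section{The length of the interval}\label{sec:length}

Throughout this section, $q\le n$ and $\alpha\ge n^{-3}$. We let $N$ be the number of unit balls needed to cover the whitened means $\Sigma^{-1/2}\mu_i$. The procedures do not use $N$.

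\subsection{Known covariance}

Let $\M_r$ consist of the pairs $(m,\Sigma)$ for which the rows of $m$ lie in some affine subspace of dimension at most $r$. This is a factor model with unknown loadings, and it allows both discrete groups and continuous gradients. For $K$ true groups we may take $r=K-1$, and $N\le K$. The choice $r=q$ places no restriction on $\mu$.

\begin{theorem}\label{thm:upper}
Let $(\mu,\Sigma)\in\M=\M_r$. With probability at least $1-C/n$, for all $j$ and all $\hat\nu$,
\[
|\hat I_j|\le C_r\,\sigma_jN^2(\log n)^{2r+5}\sqrt{nq}\,\|\hat\nu\|_\infty .
\]
\end{theorem}

For fixed $r$ and $N$, and clusters of size proportional to $n$, the length is $\sigma_j\sqrt{q/n}$ up to logarithmic factors. The clusters need not resemble the true groups, and the true groups need not be separated. In the setting of Theorem~\ref{thm:impossible}, taking $r=1$ and $\alpha=1/n$ gives a test whose probability of a false rejection tends to zero and whose power tends to one.

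The factor $\sqrt q$ cannot be removed, even with two true groups.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $\Sigma=I_q$, $C\le q\le n/C$ and $\alpha\le0.1$. Suppose that an interval $I(X,\hat\nu)$ covers $\theta_1$ with probability at least $1-\alpha$, for every equivariant two-cluster algorithm and every $\mu$ with at most two distinct rows, each of norm at most $2$. Then for some such algorithm and some such $\mu$, with probability at least $1/2$, both clusters have at least $n/4$ members and $|I|\ge c\sqrt{q/n}$.
\end{theorem}

Thus $\sqrt{q/n}$ is, up to logarithms, the minimax length for inference after an undisclosed clustering procedure.

\subsection{Extension to an unknown covariance}

Now let $\M$ contain all $(m,S)$ such that $S$ is positive definite and $m$ has at most $K$ distinct rows. Theorem~\ref{thm:valid} gives finite-sample validity on all of $\M$, with no knowledge of $\Sigma$.

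\begin{theorem}\label{thm:unknown}
Fix $q$, $K$, $\alpha$, $\Sigma$ and distinct $a_1,\dots,a_K\in\R^q$. Suppose that the rows of $\mu$ take these values, in proportions that have positive limits as $n\to\infty$. Then, for every selection rule and every $j$, $|\hat I_j|=O_P(\|\hat\nu\|_2\log n)$.
\end{theorem}

\subsection{Computing an interval in closed form}

Computing $\hat I_j$ is a nonconvex problem. When $\Sigma$ is known and $q$ is fixed, we can avoid it by estimating Tweedie's formula with a Fourier kernel, as in \citet{zhang}. Put $Y_i=\Sigma^{-1/2}X_i$, $u_j=\Sigma^{1/2}e_j/\sigma_j$ and $T=\sqrt{2\log n}$, and define
\[
D(y)=\prod_{l=1}^q\frac{\sin(Ty_l)}{\pi y_l},\qquad
\hat f(y)=\frac1n\sum_{k=1}^nD(y-Y_k),\qquad
\eta=\Big(\frac T\pi\Big)^q\frac{B+2}{\sqrt n}.
\]
If $\hat f(Y_i)>0$, let
\[
\hat s_{ij}=\big[u_j^T\nabla\hat f(Y_i)/\hat f(Y_i)\big]_B,\qquad \gamma_i=2B\min\{1,\eta/\hat f(Y_i)\}.
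\]
Otherwise let $\hat s_{ij}=0$ and $\gamma_i=2B$. Let $\hat\kappa$ be $(2B+2)^q$ times the number of cubes of the integer grid that contain some $Y_i$. The interval
\[
\tilde I_j=\sum_{i=1}^n\hat\nu_i(X_{ij}+\sigma_j\hat s_{ij})\ \pm\ \sigma_j\Big\{\sum_{i=1}^n|\hat\nu_i|\gamma_i+\|\hat\nu\|_2\,\rho(\hat\kappa)\Big\}
\]
can be computed in $O(n^2)$ operations for fixed $q$.

\begin{theorem}\label{thm:closed}
For every $\mu\in\R^{n\times q}$ and every equivariant selection rule, $\PP(\theta_j\in\tilde I_j\text{ for all }j)\ge1-\alpha$. Moreover, with probability at least $1-\alpha-1/n$, for all $j$,
\[
|\tilde I_j|\le C_q\,\sigma_jN(\log n)^{q+1}\sqrt n\,\|\hat\nu\|_\infty .
\]
\end{theorem}

\section{Discussion}\label{sec:discussion}

We have shown that the clusters found in a data set can be compared on that same data set, after any equivariant procedure, at a nearly optimal rate. Several questions remain.

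Our constants are explicit but conservative, and we make no claim about power at moderate sample sizes. Sharper calibration is the main obstacle to routine use. We also have no efficient algorithm for $\hat I_j$ when $q$ is large or $\Sigma$ is unknown.

Lemma~\ref{lem:select} and the fit condition \eqref{eq:fit} do not use normality. They therefore give valid intervals for count models with bounded means, with $t_j$ replaced by the corresponding posterior mean. We have not studied the length of those intervals.

Finally, Theorem~\ref{thm:impossible} is univariate, and its general statement uses the order of the two clusters. The best power available under conditioning on the unordered partition, or in higher dimension, is open.

\section*{Appendix}
\appendix

\section{Proof of Theorem 1}

Constants in this section depend only on $\Delta$, and $n$ is large.

\paragraph{Locating the boundary.}
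Let $M_n(\tau)$ be the midpoint of two averages: that of the observations above $\tau$, and that of the observations below it. Lloyd's algorithm iterates $M_n$, and both versions of $2$-means split the data at a fixed point $\hat\tau=M_n(\hat\tau)$. Let $M$ be the population analogue of $M_n$ for $Y\sim\frac12N(\Delta,1)+\frac12N(-\Delta,1)$.

The logarithmic derivative of the density of $|Y|$ is $-y+\Delta\tanh(\Delta y)$, which is strictly concave and vanishes at $0$. So this density increases up to its mode and is strictly log-concave afterwards. Its hazard rate $h$ is therefore strictly increasing. For $\tau\ge0$, it follows that
\[
w:=\PP(|Y|\le\tau)\le\tau h(\tau),\qquad \lambda:=\E(|Y|-\tau\mid|Y|>\tau)<1/h(\tau).
\]
Since $Y$ is symmetric, $M$ is odd and $M(\tau)=(\tau+\lambda)w/(1+w)$. Hence
\[
\tau-M(\tau)=\frac{\tau-w\lambda}{1+w}\ge\frac{\tau\{1-\lambda h(\tau)\}}2 ,
\]
and by continuity $|\tau-M(\tau)|/|\tau|$ is bounded away from zero on bounded sets. Donsker's theorem, applied to each half of the sample, gives $M_n-M=O_P(n^{-1/2})$ uniformly on bounded sets.

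Next, $\hat\tau=O_P(1)$. For Lloyd's algorithm, the initial boundary is $O_P(1)$, and the nondecreasing map $M_n$ sends any fixed interval $[-\tau_0,\tau_0]$ into itself with probability tending to one. For the exact minimizer, the between-cluster sum of squares is at least $cn$ with probability tending to one, as the split at $0$ shows. It is also at most twice the sum of $(X_i-\bar X)^2$ over the smaller cluster, which rules out $|\hat\tau|>\tau_0$ for large $\tau_0$.

Combining these facts gives $\hat\tau=O_P(n^{-1/2})$. Therefore $|\hat G|=n/2+O_P(\sqrt n)$, and $\theta_1\to\theta_*:=2\Delta\{2\Phi(\Delta)-1\}$ in probability. Call an ordered partition $(G,G')$ with contrast $\nu$ \emph{regular} if $\big||G|-n/2\big|\le a\sqrt n$ and $\nu^T\mu\ge\theta_*/2$. Fix $a$ so that, with probability at least $3/4$, the output is regular and $|\hat\tau|<1$.

\paragraph{Constructing nulls.}
Fix a regular partition. Define $b_i\in\R^n$ by $b_i^Tx=\pm\{x_i-(\bar x_G+\bar x_{G'})/2\}$, with the plus sign when $i\in G$. Then $\nu^Tb_i=\|\nu\|_2^2/2$ for every $i$. So, with $t=2\nu^T\mu/\|\nu\|_2^2\in[cn,Cn]$, the mean vector $\mu-tb_i$ satisfies the null hypothesis. Its likelihood ratio relative to $\mu$ is proportional to $e^{-tb_i^TX}$. On the event $A$ that $(G,G')$ is selected, $b_i^TX=|X_i-\hat\tau|$. If $\psi$ is the indicator of rejection, then \eqref{eq:selective} at this null reads
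\[
\E_\mu\big[(1-\psi)e^{-t|X_i-\hat\tau|}\one_A\big]\ge(1-\alpha)\,\E_\mu\big[e^{-t|X_i-\hat\tau|}\one_A\big].
\]
Sum over $i$ and over regular partitions. Put $L=\one\{\text{output is regular}\}\sum_ie^{-t|X_i-\hat\tau|}$, with $t$ evaluated at the output. We get $\E[(1-\psi)L]\ge(1-\alpha)\E L$, and the Cauchy--Schwarz inequality gives
\[
\E(1-\psi)\ge(1-\alpha)^2(\E L)^2/\E L^2 .
\]
It remains to show that $\E L\ge c$ and $\E L^2\le C$.

\paragraph{Counting fixed points.}
For $|\tau|<1$, let $\mathcal F_\tau$ record which side of $\tau$ each observation is on, and the values of the observations within distance $1$ of $\tau$. Let $\mathcal D$ be the event that at least $cn$ observations exceed $2$ and at least $cn$ are below $-2$. For small $c$, its complement has exponentially small probability. It is contained in the event $\mathcal D_\tau\in\mathcal F_\tau$ that at least $cn$ observations on each side are farther than $1$ from $\tau$.

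Given $\mathcal F_\tau$, those distant observations are independent truncated normals with variances bounded below. So on $\mathcal D_\tau$ the conditional density of $M_n(\tau)$ is log-concave with variance at least $c/n$, and is therefore bounded by $C\sqrt n$.

Let $R_\tau$ indicate that the number of observations above $\tau$ is within $a\sqrt n$ of $n/2$. Let $F_\tau\ge0$ be $\mathcal F_\tau$-measurable and almost surely continuous in $\tau$ at every fixed point of $M_n$. Almost surely, $M_n$ and $R_\tau$ are constant near each fixed point. Fatou's lemma and the density bound give
\begin{align*}
\E\Big[\one_{\mathcal D}\sum_{|\tau|<1:\,M_n(\tau)=\tau}R_\tau F_\tau\Big]
&\le\liminf_{\beta\downarrow0}\frac1{2\beta}\int_{-1}^1\E\big[\one_{\mathcal D_\tau}R_\tau F_\tau\one\{|M_n(\tau)-\tau|\le\beta\}\big]\,d\tau\\
&\le C\sqrt n\int_{-1}^1\E(R_\tau F_\tau)\,d\tau\ \le\ C\sup_{|\tau|<1}(\E F_\tau^2)^{1/2}.
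\end{align*}
The last step uses the Cauchy--Schwarz inequality and Hoeffding's bound $\E R_\tau\le\exp\{-2(c\sqrt n|\tau|-a)_+^2\}$.

First let $F_\tau$ indicate that no observation is within $s/n$ of $\tau$. Then $\E F_\tau^2\le e^{-cs}$, so the bound is at most $1/4$ for a large constant $s$. Hence, with probability at least $1/2-o(1)$, the output is regular and some observation is within $s/n$ of $\hat\tau$. This gives $\E L\ge c$.

Now let $F_\tau=\big(1+\sum_ie^{-cn|X_i-\tau|}\one\{|X_i-\tau|\le1\}\big)^2$. The summands are independent, lie in $[0,1]$ and have bounded total mean, so $\E F_\tau^2\le C$. On $\mathcal D\cap\{|\hat\tau|<1\}$ we have $L^2\le R_{\hat\tau}F_{\hat\tau}$. A regular output with $|\hat\tau|\ge1$ has exponentially small probability, as does $\mathcal D^c$, and $L\le n$ always. Hence $\E L^2\le C$.

\paragraph{The tests of \citet{cg}.}
These tests shift the two clusters rigidly so that their difference in means is $\phi$. They use the set $\hat S$ of values $\phi$ that reproduce the partition, or the whole Lloyd trajectory. The $p$-value is the probability that $|\phi|\ge\hat\nu^TX$ under $N(0,\|\hat\nu\|_2^2)$ truncated to $\hat S$. Truncating instead to $\hat S\cap(0,\infty)$ conditions also on the order, and gives a $p$-value $p^+$ whose test satisfies \eqref{eq:selective}.

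For a negative $\phi\in\hat S$, the shifted $\hat G$ lies entirely below the shifted $\hat G'$. This forces $|\phi|\ge\max_iX_i-\bar X_{\hat G}$, which diverges in probability, while $\hat\nu^TX=O_P(1)$. So, with probability tending to one, the negative part of $\hat S$ adds the same mass to the numerator and the denominator of $p^+$. The original $p$-value is then at least $p^+$. \qed

\section{Proofs of Theorems 2 and 3}

The first lemma follows the permanent method of \citet{hnw}. We include the short proof because we need a version with no spectral gap assumption.

\begin{lemma}\label{lem:perm}
Let $p_1,\dots,p_n$ be densities on a common measure space, and let $\kappa=\int\max_kp_k$. Let $P=\frac1{n!}\sum_\pi\bigotimes_ip_{\pi(i)}$, where the sum is over permutations, and let $Q=(\frac1n\sum_kp_k)^{\otimes n}$. Then $\int(dP/dQ)^2\,dQ\le e(n+1)^\kappa$.
\end{lemma}

\begin{proof}
Let $A_{kl}=\int p_kp_l/\sum_ip_i$. This matrix is positive semidefinite and doubly stochastic, so its eigenvalues $\lambda_k$ lie in $[0,1]$. Its trace is at most $\kappa$. Expanding the square shows that the integral equals $(n^n/n!)\operatorname{per}A$.

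Let $z$ be a circular complex Gaussian vector with covariance $A$. Wick's formula gives $\operatorname{per}A=\E\prod_k|z_k|^2$, and this is at most $\E(\|z\|_2^2/n)^n$ by the arithmetic--geometric mean inequality. So for $0<s<1$ the integral is at most
\[
\frac{\E\|z\|_2^{2n}}{n!}\le s^{-n}\,\E e^{s\|z\|_2^2}=s^{-n}\prod_k(1-s\lambda_k)^{-1}\le s^{-n}(1-s)^{-\kappa}.
\]
The last step uses the convexity of $\lambda\mapsto-\log(1-s\lambda)$. Take $s=n/(n+1)$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $p_k$ and $\kappa$ be as above. Let $h_1,\dots,h_n$ be functions with values in $[-B,B]$, and put $\bar h=\sum_kh_kp_k/\sum_kp_k$. Let $\pi$ be a uniform permutation and, given $\pi$, let $X_i\sim p_{\pi(i)}$ independently. Let $v$ be any unit vector computed from $X$ and an independent seed. Then $\Lambda=\sum_iv_i\{h_{\pi(i)}(X_i)-\bar h(X_i)\}$ satisfies
\[
\PP(|\Lambda|>x)\le4(n+1)^\kappa e^{-x^2/(4B^2)}\qquad\text{for all }x>0.
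\]
\end{lemma}

\begin{proof}
Given $\pi$, $X$ and the seed, draw independent coins $W_i\in\{-B,B\}$ with means $h_{\pi(i)}(X_i)$. Put $\Lambda'=\sum_iv_i\{W_i-\bar h(X_i)\}$, whose conditional mean is $\Lambda$.

The law $P$ of the pairs $(X_i,W_i)$ is the permutation mixture of the densities
\[
p_k'(x,\pm B)=p_k(x)\{1\pm h_k(x)/B\}/2,
\]
and $\int\max_kp_k'\le2\kappa$. Let $Q$ be the corresponding i.i.d.\ law, with the seed independent under both laws. Under $Q$, given $X$ and the seed, the vector $v$ is fixed and the coins are independent with means $\bar h(X_i)$. Hoeffding's lemma gives $\E_Qe^{2\lambda\Lambda'}\le e^{2\lambda^2B^2}$ for real $\lambda$. By Jensen's inequality, the Cauchy--Schwarz inequality and Lemma~\ref{lem:perm},
\[
\E e^{\lambda\Lambda}\le\E_Pe^{\lambda\Lambda'}\le\big\{e(n+1)^{2\kappa}\,\E_Qe^{2\lambda\Lambda'}\big\}^{1/2}\le\sqrt e\,(n+1)^\kappa e^{\lambda^2B^2}.
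\]
Apply Markov's inequality with $\lambda=\pm x/(2B^2)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:oracle}.}
The event in the theorem is unchanged when the rows of $X$, the rows of $\mu$ and the entries of $\hat\nu$ are permuted together. By equivariance, its probability is unchanged when the rows of $\mu$ are permuted. We may thus assume that $X_i$ has mean $\mu_{\pi(i)}$ for a uniform permutation $\pi$.

Fix $j$, and let $\zeta_i=(\mu_{\pi(i)j}-X_{ij})/\sigma_j$, which is standard normal. Differentiating $f_{\mu,\Sigma}$ shows that
\[
t_j(X_i;\mu,\Sigma)=X_{ij}+\sigma_j\big[\E(\zeta_i\mid X_i)\big]_B .
\]
Apply Lemma~\ref{lem:select} with $p_k=\varphi_\Sigma(\cdot-\mu_k)$, $h_k(x)=[(\mu_{kj}-x_j)/\sigma_j]_B$ and $v=\hat\nu/\|\hat\nu\|_2$. It gives $|\Lambda|\le\rho(\kappa)-1$, except with probability $\delta/q$.

Here $\bar h(X_i)=\E([\zeta_i]_B\mid X_i)\in[-B,B]$, and clipping is a contraction. So the error in the theorem, divided by $\sigma_j\|\hat\nu\|_2$, is at most $|\Lambda|+R$, where
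\[
R=\sum_i\Big((|\zeta_i|-B)_++\E\{(|\zeta_i|-B)_+\mid X_i\}\Big).
\]
Since $\E R\le2ne^{-B^2/2}=\delta/q$, we have $R\le1$ except with probability $\delta/q$. A union bound over $j$ completes the proof. \qed

\paragraph{Proof of Theorem~\ref{thm:valid}.}
By Theorem~\ref{thm:oracle}, it suffices to show that $(\mu,\Sigma)\in\hat\M$ with probability at least $1-2\delta$. Half-spaces cut out at most $(n+1)^{q+1}$ subsets of $n$ points. Symmetrization, which needs only independence of the rows, then bounds the mean of the supremum in \eqref{eq:fit} by the first term of $\epsilon$. By McDiarmid's inequality, \eqref{eq:fit} fails with probability at most $\delta$. By Gaussian concentration, \eqref{eq:support} fails with probability at most $ne^{-B^2/2}\le\delta$. \qed

\section{Proof of Theorem 4}

We use two elementary facts. First, for real $a,a'$ and $b,b'>0$,
\begin{equation}\label{eq:clip}
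\big|[a/b]_B-[a'/b']_B\big|\le\frac{|a-a'|+B|b-b'|}{b}.
\end{equation}
Indeed, let $s=[a'/b']_B$ and suppose that $[a/b]_B>s$. Then $a'\le sb'$ and $[a/b]_B\le a/b$, so the difference is at most $(a-sb)/b\le\{a-a'+s(b'-b)\}/b$. The other case is symmetric. Second, a sum $\Psi$ of independent $[0,1]$-valued variables has $\E e^\Psi\le e^{2\E\Psi}$, so
\begin{equation}\label{eq:chernoff}
\PP(\Psi>2\E\Psi+x)\le e^{-x}.
\end{equation}

Write $\ell=\log n$, so that $B\le C\sqrt\ell$ and $\epsilon\asymp\sqrt{q\ell/n}$. Whiten and translate the data so that $\Sigma=I_q$ and $\mu_1=0$, and drop $\Sigma$ from the notation. The clipped term in $t_j$ becomes $s_m(x)=[\partial_u\log f_m(x)]_B$, where $u$ is the unit vector $\Sigma^{1/2}e_j/\sigma_j$ for the original $\Sigma$. Put $Z_i=X_i-\mu_i$. With probability at least $1-2/n$, we have $\max_i\|Z_i\|_2^2\le C_0n$, and $\mu$ satisfies \eqref{eq:fit} with $C\epsilon$ in place of $\epsilon$. We work on this event. For each $m\in\hat\M$, the densities $f_m$ and $f_\mu$ then give every half-space the same mass to within $C\epsilon$.

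\paragraph{Closeness of densities.}
As in \citet{doss}, we pass from one-dimensional projections to a low-dimensional subspace. Fix $m\in\hat\M$ and a unit vector $w$. Let $F$ and $F'$ be the distribution functions of $w^Tx$ under $f_\mu$ and $f_m$. There is a union $\mathcal J$ of at most $N$ intervals, of total length at most $CN\sqrt\ell$, whose complement has $F$-mass at most $1/n$. Its complement has $F'$-mass at most $CN\epsilon$. Integration by parts on $\mathcal J$ gives $|\int e^{ity}\,d(F-F')(y)|\le CN\epsilon\sqrt\ell\,(1+|t|)$. So the characteristic functions of $f_m$ and $f_\mu$ differ at $\xi$ by at most
\[
\min\big\{CN\epsilon\sqrt\ell\,(1+\|\xi\|_2),\ 2e^{-\|\xi\|_2^2/2}\big\}.
\]

Choose a subspace $V$ of dimension $d=\min(q,2r+2)$ that contains $u$ and all rows of $\mu$ and $m$. Let $P_V$ be the projection onto $V$, and let $f_m^V$ be the density of $P_Vx$ under $f_m$. Then
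\begin{equation}\label{eq:factor}
f_m(x)=f_m^V(P_Vx)\,(2\pi)^{-(q-d)/2}e^{-\|x-P_Vx\|_2^2/2},
\end{equation}
and likewise for $\mu$. Hence $s_m(x)=[\partial_u\log f_m^V(P_Vx)]_B$. Fourier inversion on $V$, splitting the integral at $\|\xi\|_2=2\sqrt\ell$, gives
\[
\|f_m^V-f_\mu^V\|_\infty+\|\partial_uf_m^V-\partial_uf_\mu^V\|_\infty\le\eta':=C_rN\epsilon\,\ell^{(d+3)/2}.
\]
By \eqref{eq:clip},
\[
\sum_i|s_m(X_i)-s_\mu(X_i)|\le2B\Psi_V,\qquad \Psi_V=\sum_i\min\big\{1,\eta'/f_\mu^V(P_VX_i)\big\}.
\]

\paragraph{Uniformity over subspaces.}
Fix a $d$-dimensional $V$ that contains the rows of $\mu$. All but $1/n$ of the mass of $f_\mu^V$ lies in $N$ balls of radius $1+\sqrt d+\sqrt{2\ell}$. Thus
\begin{equation}\label{eq:mass}
\E\Psi_V=n\int_V\min(f_\mu^V,\eta')\le1+C_r\,n\eta'N\ell^{d/2}.
\end{equation}
The projections onto such subspaces have a $1/(C_0n)$-net in operator norm with at most $e^{C_rq\ell}$ elements. Since $X_i-P_VX_i=Z_i-P_VZ_i$, equation \eqref{eq:factor} shows that moving $V$ to the nearest net point changes $\Psi_V$ by a factor of at most $e^{1/2}$. Apply \eqref{eq:chernoff} and a union bound over the net. Except with probability $1/n$,
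\[
\sup_V\Psi_V\le C_r(n\eta'N\ell^{d/2}+q\ell)\le C_rN^2\sqrt{nq}\,\ell^{d+2}.
\]
So, for all $j$ and all $m\in\hat\M$, the centre of the interval for $m$ is within $C_r\sigma_jN^2\sqrt{nq}\,\ell^{d+5/2}\|\hat\nu\|_\infty$ of the centre for $\mu$.

\paragraph{The radius.}
For a fixed projection $P$ of rank at most $r$, the expected number of $i$ with $\|PZ_i\|_2>\sqrt r+\sqrt{2\ell}$ is at most $1$. We repeat the net argument. Except with probability $1/n$, every such $P$ has at most $C_rq\ell$ indices with $\|PZ_i\|_2>\sqrt r+\sqrt{2\ell}+1$.

Take $P=P_m$. For every other index, \eqref{eq:support} places $Pm_i$ within $C_r\sqrt\ell$ of $P\mu_i$. These points therefore lie in $N$ cubes of dimension at most $r$ and side $C_r\sqrt\ell$. The rows $m_i$ are a common translate of the points $Pm_i$, so
\[
\kappa(m)\le C_r(q\ell+N\ell^{r/2}),\qquad \rho\{\kappa(m)\}\le C_r\sqrt{Nq}\,\ell^{r/4+3/2}.
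\]
The theorem follows from $\|\hat\nu\|_2\le\sqrt n\|\hat\nu\|_\infty$ and $d\le2r+2$. \qed

\section{Proof of Theorem 5}

For large $q$, there is a set $\mathcal V$ of unit vectors orthogonal to $e_1$, at pairwise distances at least $1$, with $c_1q\le\log|\mathcal V|\le q\log3$. Let $b=\sqrt{c_1q/(100n)}\le1$. Draw $v$ uniformly from $\mathcal V$, draw independent uniform signs $\xi_i$, and set $\mu_i=\xi_i(e_1+bv)$. Given $X$, draw $v'$ from the posterior of $v$, independently of $(v,\xi)$. Then $(X,v,v')$ and $(X,v',v)$ have the same law. The mutual information between $v$ and $X$ is at most $nb^2/2$, so Fano's inequality gives $\PP(v=v')\le0.02$ for large $q$.

For $w,w'\in\mathcal V$, let $\nu(X;w,w')$ be the contrast between the rows with $(w-w')^TX_i>0$ and the remaining rows. If either set is empty, split at the median of the first feature instead. For each fixed $v$, both $\nu(X;v,v')$ and $\nu(X;v',v)$ are equivariant randomized algorithms, because the posterior is symmetric in the rows.

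Given $(X,v,v')$, the signs $\xi_i=\mu_{i1}$ are independent with means $g_v(X_i)$, where $g_w(x)=\tanh\{(e_1+bw)^Tx\}$. By Chebyshev's inequality, for either algorithm $\theta_1$ is within $10\|\nu\|_2$ of $\sum_i\nu_ig_v(X_i)$ with probability at least $0.99$.

Now put $\nu=\nu(X;v,v')$ and $I=I(X,\nu)$. Coverage for the first algorithm shows that $I$ comes within $10\|\nu\|_2$ of $\sum_i\nu_ig_v(X_i)$ with probability at least $0.89$. Coverage for the second, followed by an exchange of $v$ and $v'$, shows the same for $\sum_i\nu_ig_{v'}(X_i)$.

It remains to separate these two points. Fix $w\ne w'$ and condition on $v$, so that the rows are i.i.d. For suitable absolute constants $C_1,c_2$, each row satisfies
\[
|X_{i1}|,\ |w^TX_i|,\ |w'^TX_i|\le C_1,\qquad |(w-w')^TX_i|\ge c_2
\]
with probability at least $1/2$. On such rows $|g_w(X_i)-g_{w'}(X_i)|\ge c_3b$. Also, $(w-w')^TX_i$ is symmetric about zero. Apply Hoeffding's inequality and a union bound over pairs. With probability at least $1-3\cdot9^qe^{-n/8}\ge0.99$, every pair has at least $n/4$ such rows, and both of its clusters have at least $n/4$ members.

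On this event, if $v\ne v'$, then $\nu_i$ has the sign of $g_v(X_i)-g_{v'}(X_i)$, and $|\nu_i|\ge1/n$. The two points thus differ by at least $c_3b/4$. Altogether, with probability at least $0.75$, both clusters are large and
\[
|I|\ge c_3b/4-20\sqrt{8/n}\ge c\sqrt{q/n},
\]
provided $q$ exceeds a large constant. Some fixed value of $(v,\xi)$ attains at least this probability. \qed

\section{Proof of Theorem 6}

We use a strong identifiability argument, as in \citet{chen95}. Write a candidate $f_{m,S}$ as a $K$-component mixture $f_\vartheta$, where $\vartheta$ lists the weights, the atoms and $S$. Zero weights are allowed. Let $\vartheta_0$ be the limit of the true parameter, and $\Gamma_0$ its mixing distribution.

Suppose that $\int_Hf_{\vartheta_n}\to\int_Hf_{\vartheta_0}$ for all half-spaces $H$. The mixtures then converge weakly, so their covariance parameters are bounded and their mixing distributions are tight. Any subsequential limit $(\Gamma,S)$ has at most $K$ atoms and satisfies $\Gamma*N(0,S)=\Gamma_0*N(0,\Sigma)$. The log moment generating function of the left side at $t\xi$ is $t^2\xi^TS\xi/2+O(|t|)$, and similarly on the right. Hence $S=\Sigma$, and then $\Gamma=\Gamma_0$. As $\Gamma_0$ has exactly $K$ atoms, $\vartheta_n\to\vartheta_0$ after relabelling.

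A directional derivative of $f_\vartheta$ at $\vartheta_0$ has the form $\sum_kQ_k(x)\varphi_\Sigma(x-a_k)$, with polynomials $Q_k$ of degree at most two. Since the $a_k$ are distinct, it vanishes only if every $Q_k$ does. In that case the quadratic, linear and constant terms show in turn that the covariance, the atoms and the weights are unperturbed. A nonzero integrable function cannot integrate to zero on every half-space. So there are finitely many half-spaces $H_l$ for which $\vartheta\mapsto(\int_{H_l}f_\vartheta)_l$ has an injective derivative at $\vartheta_0$. This map is bi-Lipschitz near $\vartheta_0$.

With probability tending to one, the true pair satisfies \eqref{eq:fit}, because $\sqrt n\,\epsilon\to\infty$. By the last two paragraphs, every member of $\hat\M$ is then within $C\epsilon$ of the true parameter after relabelling. Now $S\nabla\log f_\vartheta(x)+x$ is an average of the atoms, with weights given by a softmax of affine functions of $x$. So near $\vartheta_0$, the function $t_j(x;\cdot)$ is Lipschitz in $\vartheta$ with constant $C(B+\|x\|_2)$. By the Cauchy--Schwarz inequality, the centres of the intervals vary by $O_P(\|\hat\nu\|_2\sqrt n\,B\epsilon)=O_P(\|\hat\nu\|_2\log n)$. The radii have the same order, since $\kappa\le K$. \qed

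\section{Proof of Theorem 7}

Let $f$ be the average density of the $Y_i$, and let $D_0=(T/\pi)^q$. Since $D(y)=(2\pi)^{-q}\int_{[-T,T]^q}e^{i\xi^Ty}\,d\xi$, we have $|D|\le D_0$ and $|\partial_uD|\le TD_0$ for unit vectors $u$. The characteristic function of $f$ is bounded by $e^{-\|\xi\|_2^2/2}$, and a standard normal vector leaves $[-T,T]^q$ with probability at most $q/n$. By Fourier inversion and the Cauchy--Schwarz inequality, both $\|D*f-f\|_\infty$ and $\|\partial_u(D*f-f)\|_\infty$ are at most
\[
(2\pi)^{-q/2}\sqrt{q/n}\le D_0/\sqrt n .
\]

Condition on $Y_i$. The terms $k\ne i$ of $\hat f(Y_i)$ are independent. By Hoeffding's inequality, their total is within $D_0B/\sqrt n$ of its mean, except with probability $2e^{-B^2/2}$. The term $k=i$ adds an error of at most $2D_0/n\le D_0/\sqrt n$. The same holds for $\partial_{u_j}\hat f(Y_i)$, with an extra factor $T\le B$. A union bound over these $n(q+1)$ events shows that, except with probability $2\delta$,
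\[
|\hat f(Y_i)-f(Y_i)|\le\eta,\qquad|\partial_{u_j}\hat f(Y_i)-\partial_{u_j}f(Y_i)|\le B\eta\qquad\text{for all }i,j .
\]
On this event, \eqref{eq:clip} gives $|X_{ij}+\sigma_j\hat s_{ij}-t_j(X_i;\mu,\Sigma)|\le\sigma_j\gamma_i$.

Except with probability $\delta$, all coordinates of the vectors $Y_i-\Sigma^{-1/2}\mu_i$ lie in $[-B,B]$. Each whitened mean then lies in a cube of side $2B+1$ concentric with an occupied grid cube, so $\kappa(\mu,\Sigma)\le\hat\kappa$. Together with Theorem~\ref{thm:oracle}, this gives coverage with probability at least $1-5\delta=1-\alpha$.

For the length, write $\ell=\log n$ and work on the same events. Considering separately $f(Y_i)\ge2\eta$ and $f(Y_i)<2\eta$ gives $\gamma_i\le4B\min\{1,\eta/f(Y_i)\}$. The computation in \eqref{eq:mass} with $d=q$, followed by \eqref{eq:chernoff}, shows that except with probability $1/n$,
\[
\sum_i\gamma_i\le C_qB\,(n\eta N\ell^{q/2}+\ell)\le C_qN\sqrt n\,\ell^{q+1}.
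\]
At most $C_qN\ell^{q/2}$ grid cubes are occupied. Hence $\hat\kappa\le C_qN\ell^q$ and $\rho(\hat\kappa)\le C_q\sqrt N\,\ell^{q/2+1}$. The bound follows from $\|\hat\nu\|_2\le\sqrt n\|\hat\nu\|_\infty$. \qed

\end{document}
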